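# A short construction of the double ∞-category of enriched ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haugseng proved that enriched ∞-categories, functors and bimodules form a double ∞-category, which is $\mathbb E_d$-monoidal when the base is $\mathbb E_{d+1}$-monoidal. We give a short proof in the same generality. We define the $n$-simplices by a bar-construction condition that is visibly preserved by simplicial operators and tensor products. The Segal condition then reduces to one computation with free algebras, which amounts to the contractibility of a simplex.

## 1. Introduction

A monoidal ∞-category is *compatible with small colimits* if it has small colimits and $\otimes$ preserves them in each variable. A *double ∞-category* is a simplicial ∞-category satisfying the Segal condition. We prove the main theorem of [H1].

**Theorem** (Haugseng). *Let $\mathcal V$ be a monoidal ∞-category compatible with small colimits.*

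**(a)** *There is a double ∞-category $\mathbb D_\bullet(\mathcal V)$ in which $\mathbb D_0(\mathcal V)$ is the ∞-category of $\mathcal V$-enriched ∞-categories and functors, and $\mathbb D_1(\mathcal V)$ is the ∞-category of bimodules. Bimodules compose by the two-sided bar construction.*

**(b)** *The assignment $\mathcal V\mapsto\mathbb D_\bullet(\mathcal V)$ is a lax symmetric monoidal functor. In particular, if $\mathcal V$ is $\mathbb E_{d+1}$-monoidal, $0\le d\le\infty$, then $\mathbb D_\bullet(\mathcal V)$ is naturally $\mathbb E_d$-monoidal.*

### Previous proofs

The proof in [H1] defines the $n$-simplices as operadic left Kan extensions from an auxiliary generalized ∞-operad of "cellular" maps. It has four technical steps:

1. The inclusion of this operad is shown to be extendable.
2. Stability under a simplicial operator $\phi$ uses further operads of "$\phi$-cellular" maps and a cofinality theorem.
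3. The Segal condition uses a filtration by trivial cofibrations of marked simplicial sets.
4. Stability under tensor products uses another cofinality theorem.

Each step rests on its one-object analogue in [H2]. The one-object double ∞-category, of algebras and bimodules, was first constructed by Lurie [HA, §4.4].

The simplest treatment I know is Haugseng's later one [H3], for the one-object case. It obtains step 1 from a general criterion and replaces step 3 by a monadicity argument. It keeps the cellular operads, the Kan extensions and step 2, whose cofinality theorem it quotes from [H2] as "the key technical point".

There are also related constructions. Blom [Bl] builds Morita double ∞-categories over more general bases and proves a universal property, by a long argument. Ayala and Francis [AF] treat enrichment in spaces using exponentiable fibrations. For presentable $\mathcal V$, Reutter and Zetto [RZ] describe enriched ∞-categories and their tensor products through module categories.

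### What is new

The contribution is the proof. We impose the bar-construction condition for *all* triples $i\le j\le k$, including degenerate ones. Step 1 disappears, step 2 becomes a tautology, and step 4 becomes the siftedness of $\Delta^{\mathrm{op}}$.

The new lemma that makes this definition usable is Lemma 3: an algebra freely generated in equal or adjacent levels satisfies the condition. The Segal condition follows from it by resolving by free algebras. The proof needs no auxiliary operads, no model structures and none of the cofinality theorems above. It uses no result of [H1] or [H2] and no prior theory of relative tensor products.

Three ideas are borrowed. The condition on triples is the enriched form of the Giraud–Conduché condition, used for ∞-categories in [AF]. The use of free algebras for the Segal condition comes from [H3]. Treating external tensor products as cartesian products follows [H4]; see also [St, §2.5].

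The proof occupies §§3–5. Section 6, which is not needed for the Theorem, shows that $\mathbb D_\bullet(\mathcal V)$ is exactly the double ∞-category of [H1] and reproves the second theorem of that paper.

## 2. Definitions and standard facts

Let $\mathcal S$ be the ∞-category of small spaces and $\mathrm{Cat}$ that of large ∞-categories. Let $\mathrm{Mon}$ be the ∞-category of large monoidal ∞-categories $\mathcal V^\otimes\to\Delta^{\mathrm{op}}$ and monoidal functors. A *realization* is a colimit over $\Delta^{\mathrm{op}}$. For a space $K$, we write $K\cdot v$ for the colimit over $K$ of the constant diagram at $v$.

### Algebras

We recall the definitions of [GH] and [H1]. A *graded space* over $[n]$ is a space $X=X_0\sqcup\dots\sqcup X_n$. A point $x\in X_i$ has *level* $|x|=i$. A morphism of graded spaces is a map $\phi\colon[m]\to[n]$ in $\Delta$ together with a map of spaces covering it. Graded spaces form a cartesian fibration $\mathcal B\to\Delta$ with fibres $\mathcal S^{n+1}$ and pullbacks $\phi^*X=(X_{\phi(0)},\dots,X_{\phi(m)})$.

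A *string* in $X$ is a tuple $q=(q_0,\dots,q_l)$ of points with weakly increasing levels. An *edge* is a string $(x,y)$. The edges of $q$ are the pairs $(q_{t-1},q_t)$. Strings form a Segal space $NX$, functorial in $X\in\mathcal B$, with
$$NX_l=\coprod_{i_0\le\dots\le i_l}X_{i_0}\times\dots\times X_{i_l}.$$

Let $\Delta^{\mathrm{op}}_X\to\Delta^{\mathrm{op}}$ be the associated left fibration. A morphism $(q_0,\dots,q_l)\to(p_0,\dots,p_m)$ in it is a map $\alpha\colon[m]\to[l]$ with a path $\alpha^*q\simeq p$. It is *inert* if $\alpha$ is the inclusion of an interval, and *active* if $\alpha$ preserves both endpoints.

An *algebra* on $X$ is a functor $A\colon\Delta^{\mathrm{op}}_X\to\mathcal V^\otimes$ over $\Delta^{\mathrm{op}}$ that sends inert morphisms to cocartesian ones. Algebras form an ∞-category $\mathrm{Alg}_X(\mathcal V)$, contravariant in $X\in\mathcal B$ and covariant in $\mathcal V\in\mathrm{Mon}$.

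Unstraighten in $X$, compose the resulting cartesian fibration with $\mathcal B\to\Delta$, and straighten again. This gives a functor
$$\mathbb A_\bullet\colon\mathrm{Mon}\to\mathrm{Fun}(\Delta^{\mathrm{op}},\mathrm{Cat}).$$
An object of $\mathbb A_n(\mathcal V)$ is a pair $(X,A)$ with $X\in\mathcal S^{n+1}$ and $A\in\mathrm{Alg}_X(\mathcal V)$. A morphism $(X,A)\to(Y,B)$ is a map $f\colon X\to Y$ in $\mathcal S^{n+1}$ together with a map $A\to f^*B$.

By definition, $\mathbb A_0(\mathcal V)$ is the ∞-category $\mathrm{Alg}_{\mathrm{cat}}(\mathcal V)$ of enriched ∞-categories, and $\mathbb A_1(\mathcal V)$ is the ∞-category $\mathrm{Bimod}_{\mathrm{cat}}(\mathcal V)$ of bimodules.

Let $Q=Q_X\subset\Delta^{\mathrm{op}}_X$ be the subcategory of all strings and active morphisms. Cocartesian transport along the unique active maps to $[1]$ in $\Delta^{\mathrm{op}}$ turns an algebra $A$ into a functor
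$$\widehat A\colon Q\to\mathcal V,\qquad \widehat A(q)=A(q_0,q_1)\otimes\dots\otimes A(q_{l-1},q_l).$$
A *graph* is a functor $G\colon NX_1\to\mathcal V$. The same formula defines a functor $\widehat G$ on the space $Q^\simeq=\coprod_l NX_l$ of strings. We write $\mathrm{Act}(p)=Q^\simeq\times_QQ_{/p}$ for the space of active morphisms $q\to p$.

### Three standard facts

Besides basic ∞-category theory, we use the following. None of them concerns composition of bimodules.

**(F) Free algebras are sums over paths** [GH, §§A.4–A.5]. *Let $\mathcal V$ be compatible with small colimits. Then $\mathrm{Alg}_X(\mathcal V)$ has realizations. The forgetful functor $U$ to graphs is conservative, preserves realizations, and has a left adjoint $F$. The unit $G\to UFG$ and composition in $FG$ induce equivalences*
$$\operatorname*{colim}_{q\in\mathrm{Act}(x,z)}\widehat G(q)\xrightarrow{\ \sim\ }FG(x,z).$$

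This is the many-object form of the formula $\coprod_l G^{\otimes l}$ for a free monoid. It holds with $\Delta^{\mathrm{op}}_X$ replaced by any small generalized non-symmetric ∞-operad whose fibres are spaces. It is also the starting point of [H3, §3]. For presentable $\mathcal V$ there is another proof in [CH].

**(R) Free resolutions** [HA, Theorem 4.7.3.5 and Example 4.7.2.7]. *Suppose $\mathcal C$ has realizations, and $U\colon\mathcal C\to\mathcal C'$ is conservative, preserves realizations, and has a left adjoint $F$. Then each $c\in\mathcal C$ is the realization of a simplicial object with terms $(FU)^{m+1}c$.*

**(M) Products give lax monoidal functors.** *Let $p\colon\mathcal A\to\mathcal M$ be a cocartesian fibration between ∞-categories with finite products. Suppose that $p$ preserves finite products and that finite products of cocartesian morphisms are cocartesian. Then the functor $\mathcal M\to\mathrm{Cat}$ classifying $p$ is lax symmetric monoidal, with structure maps given by products in $\mathcal A$. This is functorial for functors over $\mathcal M$ that preserve finite products and cocartesian morphisms.*

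Indeed, the hypotheses make $\mathcal A^\times\to\mathcal M^\times$ a cocartesian fibration [HMS, Lemma A.1.8], and one straightens it and applies [HA, Proposition 2.4.1.7]. See [Ra, §§1–2] for an exposition.

## 3. Composite algebras

In §§3–4 we fix $\mathcal V$ compatible with small colimits and omit it from the notation.

Fix an edge $(x,z)$ of $X$ and an integer $j$ with $|x|\le j\le|z|$. For $m\ge-1$ and $y\in X_j^{m+1}$ there is a string $(x,y,z)$. A map $\theta\colon[m']\to[m]$ in the augmented simplex category $\Delta_+$ gives the active morphism
$$(x,y,z)\to(x,\theta^*y,z)$$
lying over $\mathrm{id}_{[0]}\star\theta\star\mathrm{id}_{[0]}$. So we have a functor $b$ to $Q$ from the left fibration over $\Delta_+^{\mathrm{op}}$ classified by $[m]\mapsto X_j^{m+1}$.

Let $H$ be a functor from $Q$ to an ∞-category with small colimits. Define the augmented simplicial object $\mathrm{Bar}_\bullet(H)=\mathrm{Bar}^{x,j,z}_\bullet(H)$ to be the ordinary left Kan extension of $Hb$ to $\Delta_+^{\mathrm{op}}$. Left Kan extension along a left fibration is computed on fibres, so
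$$\mathrm{Bar}_m(H)=\operatorname*{colim}_{y\in X_j^{m+1}}H(x,y,z),\qquad \mathrm{Bar}_{-1}(H)=H(x,z).$$
This construction preserves colimits in $H$ and commutes with colimit-preserving functors of the target. For $H=\widehat A$ it is the usual two-sided bar construction, augmented by composition in $A$.

**Definition.** An algebra $A$ is *composite* if $\mathrm{Bar}^{x,j,z}_\bullet(\widehat A)$ is a colimit diagram whenever $|x|\le j\le|z|$. That is, we require
$$\operatorname*{colim}_{[m]\in\Delta^{\mathrm{op}}}\ \operatorname*{colim}_{y\in X_j^{m+1}}A(x,y_0)\otimes A(y_0,y_1)\otimes\dots\otimes A(y_m,z)\xrightarrow{\ \sim\ }A(x,z).$$
Let $\mathrm{Comp}_X\subset\mathrm{Alg}_X$ and $\mathbb D_n\subset\mathbb A_n$ be the full subcategories of composite algebras.

Call an edge $(x,z)$ *short* if $|z|-|x|\le1$.

**Lemma 1.**

1. *The simplicial operators of $\mathbb A_\bullet$ preserve composite algebras. Hence $\mathbb D_\bullet$ is a simplicial ∞-category.*
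2. *$\mathrm{Comp}_X$ is closed under realizations in $\mathrm{Alg}_X$.*
3. *A morphism in $\mathrm{Comp}_X$ that is an equivalence on short edges is an equivalence.*

*Proof.* (1) By construction, $\mathrm{Bar}^{x,j,z}_\bullet(\widehat{\phi^*A})=\mathrm{Bar}^{x,\phi(j),z}_\bullet(\widehat A)$.

(2) The functor $A\mapsto\widehat A$ preserves realizations, by (F) and because $\Delta^{\mathrm{op}}$ is sifted. So does $\mathrm{Bar}_\bullet$, and a colimit of colimit diagrams is a colimit diagram.

(3) We show by induction on $|z|-|x|$ that the morphism is an equivalence on $(x,z)$. If this edge is not short, choose $j$ with $|x|<j<|z|$. For $m\ge0$, every edge of a string $(x,y_0,\dots,y_m,z)$ with $y\in X_j^{m+1}$ has a smaller difference of levels. So the morphism induces an equivalence on $\mathrm{Bar}_m$ for $m\ge0$, and hence on the realizations. ∎

**Lemma 2.** *Write $h_q=\mathrm{Map}_Q(q,-)$. For every graph $G$ there is an equivalence of functors on $Q$*
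$$\widehat{FG}\simeq\operatorname*{colim}_{q\in Q^\simeq}\ h_q\cdot\widehat G(q).$$

*Proof.* The right side is the left Kan extension of $\widehat G$ along $Q^\simeq\to Q$. The unit $G\to UFG$ gives a map from it to $\widehat{FG}$. At a string $p=(p_0,\dots,p_m)$ this map is
$$\operatorname*{colim}_{q\in\mathrm{Act}(p)}\widehat G(q)\to\widehat{FG}(p).\tag{$*$}$$

Given an active morphism $q\to p$ over $\alpha$, cut $q$ at the positions $\alpha(0),\dots,\alpha(m)$. This produces active morphisms $q^{(t)}\to(p_{t-1},p_t)$. By the Segal condition for $NX$, cutting is an equivalence
$$\mathrm{Act}(p)\simeq\prod_{t=1}^m\mathrm{Act}(p_{t-1},p_t).$$

Since $FG$ sends inert morphisms to cocartesian ones, the map $\widehat G(q)\to\widehat{FG}(p)$ is, naturally in $q\in\mathrm{Act}(p)$, the tensor product of the maps $\widehat G(q^{(t)})\to FG(p_{t-1},p_t)$. As $\otimes$ preserves colimits in each variable, $(*)$ is the tensor product of $m$ of the equivalences in (F). ∎

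The next lemma is the heart of the proof.

**Lemma 3.** *If a graph $G$ takes every edge that is not short to an initial object, then $FG$ is composite.*

*Proof.* Fix $x,j,z$. By Lemma 2,
$$\mathrm{Bar}_\bullet(\widehat{FG})\simeq\operatorname*{colim}_{q\in Q^\simeq}\ \mathrm{Bar}_\bullet(h_q)\cdot\widehat G(q).$$
It suffices to show that each term on the right is a colimit diagram. If some edge of $q$ is not short, then $\widehat G(q)$ is initial and this is clear. So let $q=(q_0,\dots,q_l)$ have only short edges. We show that $\mathrm{Bar}_\bullet(h_q)$ is a colimit diagram of spaces.

Consider the linearly ordered set
$$J=\{t\in[l]:|q_t|=j\}.$$
A point of $\mathrm{Bar}_m(h_q)$ consists of a point $y\in X_j^{m+1}$, an active map $\alpha\colon[m+2]\to[l]$, and a path $\alpha^*q\simeq(x,y,z)$. The map $\alpha$ is determined by its $m+1$ interior values, which must lie in $J$. For any such $\alpha$, the choice of $y$ together with the interior components of the path is contractible. What remains is a path $(q_0,q_l)\simeq(x,z)$, that is, a point of $h_q(x,z)$.

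Thus the map of augmented simplicial spaces
$$\mathrm{Bar}_\bullet(h_q)\longrightarrow h_q(x,z)\times\mathrm{Hom}([\bullet],J),$$
given by the augmentation and by the interior values of $\alpha$, is an equivalence. Here $\mathrm{Hom}$ denotes order-preserving maps.

If $h_q(x,z)$ is empty, we are done. Otherwise $|q_0|\le j\le|q_l|$. The levels along $q$ rise by at most one at each step, so $J$ is nonempty. Then $\mathrm{Hom}([\bullet],J)$ is a simplex, and its realization is contractible. ∎

## 4. The Segal condition

Let $X$ be graded over $[n]$. Let $I$ range over the poset of subintervals of $[n]$ with one or two elements, and let $X_I$ be the part of $X$ with levels in $I$. The ∞-category of *chains of bimodules* on $X$ is
$$\mathrm{Ch}_X=\lim_I\mathrm{Alg}_{X_I}=\mathrm{Alg}_{X_0,X_1}\times_{\mathrm{Alg}_{X_1}}\dots\times_{\mathrm{Alg}_{X_{n-1}}}\mathrm{Alg}_{X_{n-1},X_n}.$$
Let $R\colon\mathrm{Alg}_X\to\mathrm{Ch}_X$ be restriction. For $n\le1$ it is the identity.

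**Proposition 4.**

1. *If $A\in\mathrm{Comp}_X$ and $B\in\mathrm{Alg}_X$, then $\mathrm{Map}(A,B)\to\mathrm{Map}(RA,RB)$ is an equivalence.*
2. *The functor $R$ restricts to an equivalence $\mathrm{Comp}_X\simeq\mathrm{Ch}_X$.*

*Proof.* Let $T\subset NX_1$ be the space of short edges. It is a union of components, and
$$\mathrm{Fun}(T,\mathcal V)=\lim_I\mathrm{Fun}(N(X_I)_1,\mathcal V).$$
So the forgetful functors assemble to a functor $U'\colon\mathrm{Ch}_X\to\mathrm{Fun}(T,\mathcal V)$. By (F), realizations of algebras are computed on underlying graphs. Hence $\mathrm{Ch}_X$ has realizations, $R$ and $U'$ preserve them, and $U'$ is conservative.

For $G\colon T\to\mathcal V$, extend $G$ by initial objects to a graph, and let $LG$ be the free algebra on this graph. Then $L$ is left adjoint to $U'R$, and $LG$ is composite by Lemma 3.

A string with both endpoints in $X_I$ lies entirely in $X_I$. So by (F), the restriction of $LG$ to $X_I$ is free on the restriction of $G$. Taking the limit over $I$, we find that the unit $G\to U'RLG$ induces equivalences
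$$\mathrm{Map}(RLG,M)\simeq\mathrm{Map}(G,U'M)\qquad(M\in\mathrm{Ch}_X).$$
That is, $RL$ is left adjoint to $U'$.

(1) For $A=LG$, the two adjunctions identify both sides compatibly with $\mathrm{Map}(G,U'RB)$. By Lemma 1, fact (R) applies to $U'R\colon\mathrm{Comp}_X\to\mathrm{Fun}(T,\mathcal V)$. So every composite $A$ is a realization of algebras of the form $LG$. Both sides of (1) take realizations in $A$ to limits, which proves (1).

(2) By (1), $R$ is fully faithful on $\mathrm{Comp}_X$. By (R) applied to $U'$, every $M\in\mathrm{Ch}_X$ is the realization of a simplicial object with terms of the form $RLG$. By full faithfulness this simplicial object lifts to $\mathrm{Comp}_X$, and $R$ takes the realization of the lift to $M$. ∎

**Proof of Theorem (a).** For $n\le1$, Proposition 4(2) says that every algebra is composite. So $\mathbb D_0=\mathbb A_0$ and $\mathbb D_1=\mathbb A_1$. The Segal map
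$$\mathbb D_n\to\mathbb A_1\times_{\mathbb A_0}\dots\times_{\mathbb A_0}\mathbb A_1$$
lies over $\mathcal S^{n+1}$, and its target is the cartesian fibration with fibres $\mathrm{Ch}_X$. It is essentially surjective by Proposition 4(2).

For objects $(X,A)$ and $(Y,B)$ of $\mathbb D_n$, consider the induced map of mapping spaces. Its fibre over $f\colon X\to Y$ is
$$\mathrm{Map}(A,f^*B)\to\mathrm{Map}(RA,Rf^*B).$$
This is an equivalence by Proposition 4(1), which does not require $f^*B$ to be composite. So the Segal map is also fully faithful.

Finally, the composite of two bimodules is the $\{0,2\}$-face of the composite algebra over $[2]$ extending them. By the definition of a composite algebra with $j=1$, it is their bar construction. ∎

## 5. The monoidal structure

We first make $\mathbb A_\bullet$ lax symmetric monoidal. Let $\mathcal A_n\to\mathrm{Mon}$ be the cocartesian fibration classified by $\mathbb A_n$. Its objects are triples $(\mathcal V,X,A)$. A morphism $(\mathcal W,Y,B)\to(\mathcal V,X,A)$ consists of
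$$h\colon\mathcal W\to\mathcal V,\qquad f\colon Y\to X,\qquad h_*B\to f^*A\ \text{ in }\mathrm{Alg}_Y(\mathcal V).$$
It is cocartesian exactly when the last two maps are equivalences.

The functor $\mathrm{Alg}_Y(-)$ preserves finite products. So this description of mapping spaces shows that $\mathcal A_n$ has finite products:
$$\prod_{s=1}^r(\mathcal V^s,X^s,A^s)=\Big(\prod_s\mathcal V^s,\ \prod_sX^s,\ A^1\boxtimes\dots\boxtimes A^r\Big).$$
Here $\prod_sX^s$ is formed levelwise, in $\mathcal S^{n+1}$, and the *external product* $A^1\boxtimes\dots\boxtimes A^r$ has components $\mathrm{pr}_s^*A^s$.

The formula shows that the projection to $\mathrm{Mon}$ and the simplicial operators preserve finite products. It also shows that products of cocartesian morphisms are cocartesian. The simplicial operators preserve cocartesian morphisms by construction. By (M), the functor
$$\mathbb A_\bullet\colon\mathrm{Mon}\to\mathrm{Fun}(\Delta^{\mathrm{op}},\mathrm{Cat})$$
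is therefore lax symmetric monoidal, with structure maps $\boxtimes$.

Let $\mathrm{Mon}^{\mathrm{cc}}$ be the symmetric monoidal ∞-category of associative algebras in cocomplete ∞-categories [HA, §4.8.1]. Its objects are the monoidal ∞-categories compatible with small colimits. Its $r$-ary operations are the monoidal functors
$$\mu\colon\mathcal V^1\times\dots\times\mathcal V^r\to\mathcal V$$
that preserve small colimits in each variable. The forgetful functor $\mathrm{Mon}^{\mathrm{cc}}\to\mathrm{Mon}$ is lax symmetric monoidal.

**Lemma 5.** *Let $\mu$ be such an operation, with $r\ge0$, and let $(X^s,A^s)\in\mathbb D_n(\mathcal V^s)$. Then $A=\mu_*(A^1\boxtimes\dots\boxtimes A^r)$ is composite.*

*Proof.* Put $X=\prod_sX^s$. Since $\mu$ is monoidal, $\widehat A(p)\simeq\mu(\widehat{A^1}(p^1),\dots,\widehat{A^r}(p^r))$ naturally in $p\in Q_X$, where $p^s$ is the projection of $p$ to $X^s$. Fix $x,j,z$. We have $X_j^{m+1}=\prod_s(X^s_j)^{m+1}$, and $\mu$ preserves colimits in each variable. So the canonical map
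$$\mathrm{Bar}^{x,j,z}_\bullet(\widehat A)\to\mu\big(\mathrm{Bar}^{x^1,j,z^1}_\bullet(\widehat{A^1}),\dots,\mathrm{Bar}^{x^r,j,z^r}_\bullet(\widehat{A^r})\big)$$
is an equivalence of augmented simplicial objects. As $\Delta^{\mathrm{op}}$ is sifted, $\mu$ preserves realizations in all variables jointly. So the right side is a colimit diagram. ∎

**Proof of Theorem (b).** Restrict the lax symmetric monoidal functor $\mathbb A_\bullet$ to $\mathrm{Mon}^{\mathrm{cc}}$. By Lemmas 1(1) and 5, the full subcategories $\mathbb D_n(\mathcal V)\subset\mathbb A_n(\mathcal V)$ are preserved by all simplicial operators and all operations $\mu$. They therefore form a lax symmetric monoidal subfunctor. By (a), it takes values in double ∞-categories.

An $\mathbb E_{d+1}$-monoidal ∞-category compatible with small colimits is an $\mathbb E_d$-algebra in $\mathrm{Mon}^{\mathrm{cc}}$, by restriction along $\mathbb E_d\otimes\mathbb E_1\to\mathbb E_{d+1}$ [HA, §5.1.2]. A lax symmetric monoidal functor induces a functor on $\mathbb E_d$-algebras. So $\mathbb D_\bullet(\mathcal V)$ is $\mathbb E_d$-monoidal, naturally in $\mathcal V$. ∎

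This completes the proof of the Theorem.

## 6. Complements

### The double ∞-category is the one in [H1]

Let $\tau\colon\Lambda_X^{\mathrm{op}}\hookrightarrow\Delta_X^{\mathrm{op}}$ be the full subcategory of strings with only short edges. It is a generalized non-symmetric ∞-operad, because membership is a condition on edges. In [H1] the $n$-simplices are defined to be the objects of $\mathbb A_n$ in the images of the left adjoints $\tau_!$ of the restriction functors $\tau^*$.

If the endpoints of a string form a short edge, then all its edges are short. So by (F), $\tau^*LG$ is the free $\Lambda_X^{\mathrm{op}}$-algebra on $G$. The proof of Proposition 4 now applies word for word with $\tau^*$ in place of $R$. Its two conclusions say that $\tau_!$ is fully faithful with image $\mathrm{Comp}_X$. Hence the two constructions give the same simplicial subobject of $\mathbb A_\bullet(\mathcal V)$.

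### The 2-morphisms are natural transformations

Let $\pi_n\colon[n]\to[0]$ be the unique map. In the $(\infty,2)$-category underlying $\mathbb D_\bullet(\mathcal V)$ with functors as 1-morphisms, the Segal space of maps from $C$ to $D$ is
$$[n]\mapsto\mathrm{Map}_{\mathbb D_n}(\pi_n^*C,\pi_n^*D).$$
By §5, the action $\mathcal V\times\mathcal S\to\mathcal V$ gives a pairing $\otimes\colon\mathbb A_\bullet(\mathcal V)\times\mathbb A_\bullet(\mathcal S)\to\mathbb A_\bullet(\mathcal V)$. Regard $[n]$ as an $\mathcal S$-enriched category. The following is the second theorem of [H1].

**Proposition 6.** *There is an equivalence*
$$\mathrm{Map}_{\mathbb D_0}(C\otimes[n],D)\simeq\mathrm{Map}_{\mathbb D_n}(\pi_n^*C,\pi_n^*D),$$
*natural in $C$, $D$ and $[n]$.*

*Proof.* There is a unique map $\pi_n^*[0]\to\pi_n^*[n]$ in $\mathbb A_n(\mathcal S)$ that picks the object $i$ at level $i$. It is natural in $[n]$; since all the spaces involved are sets, this is a 1-categorical statement. Tensoring with $\pi_n^*C$ gives a natural map $u\colon\pi_n^*C\to\pi_n^*(C\otimes[n])$. We show that $g\mapsto\pi_n^*g\circ u$ is an equivalence.

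Let $X$ and $Y$ be the spaces of objects of $C$ and $D$. Let $Z=(X,\dots,X)$, graded over $[n]$. Let $Z'$ be the same space $X\times\{0,\dots,n\}$ graded over $[0]$, and let $\iota\colon Z\to Z'$ be the identity, covering $\pi_n$.

The algebra $E=C\otimes[n]$ on $Z'$ takes $((x,i),(x',j))$ to $C(x,x')$ if $i\le j$, and to an initial object otherwise. So $u$ identifies $\pi_n^*C$ with $\iota^*E$. On fibres over a map $f\colon Z'\to Y$, our comparison is therefore
$$\mathrm{Map}_{\mathrm{Alg}_{Z'}}(E,f^*D)\to\mathrm{Map}_{\mathrm{Alg}_Z}(\iota^*E,\iota^*f^*D).\tag{$**$}$$

Call a graph $G$ on $Z'$ *increasing* if it is initial outside $NZ_1$. For such $G$, every string that does not come from $Z$ contributes an initial object to the formula in (F). Hence $UFG$ is increasing, and $\iota^*FG$ is free on $G|_{NZ_1}$. So $(**)$ is an equivalence with $FG$ in place of $E$: both sides are $\mathrm{Map}(G|_{NZ_1},U\iota^*f^*D)$.

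The graph $UE$ is increasing. By (R), $E$ is therefore a realization of free algebras on increasing graphs. Since $\iota^*$ preserves realizations, $(**)$ is an equivalence. ∎
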